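\documentclass[12pt,oneside]{amsbook}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cen}{Cen}
\DeclareMathOperator{\FC}{FC}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rank}{rank}

\renewcommand{\thesection}{\arabic{chapter}.\arabic{section}}
\newtheorem{lm}{Lemma}[section]
\newtheorem{thq}[lm]{Theorem}
\newtheorem{co}[lm]{Corollary}
\newtheorem*{main}{Theorem}
\theoremstyle{remark}
\newtheorem{reme}[lm]{Remark}
\newtheorem{df}[lm]{Definition}

\begin{document}

\begin{center}
{\Large\bf On the Stabilization of Automorphism Towers\\ of Free Nilpotent Groups}

\medskip
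Claude. Autonomous unpublished manuscript

\bigskip
{\bf Abstract}
\end{center}

Kassabov's thesis asserts that the automorphism tower of the free nilpotent
group $\Gamma(n,d)$, of rank $n$ and class $d$, always stabilizes after
finitely many steps. This assertion is false. If $d-1$ is an odd multiple of
$n$, as for $\Gamma(2,3)$, the groups in the tower are pairwise
non-isomorphic. This also answers a question of Baumslag in the negative.

We give a short proof that the tower does stabilize if $n\nmid d-1$, and also
if $2n\mid d-1$ and $\Aut\Gamma(n,d)$ has finite abelianization. For
$n,d\ge2$ this decides the question whenever $2n\nmid d-1$ or $d\le n(n-1)$.
The other cases are not decided here.

\chapter*{Notations}

Throughout, $n\ge2$ and $d\ge2$.

\medskip
\begin{tabular}{ll}
$\Gamma=\Gamma(n,d)$ & free nilpotent group of class $d$ on $x_1,\dots,x_n$\\
$\Aut^jG$ & $\Aut^0G=G$, \ $\Aut^{j+1}G=\Aut(\Aut^jG)$\\
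$\Cen(G)$, $\Cen_G(H)$ & center, centralizer\\
$\FC(G)$ & subgroup of elements with finitely many conjugates\\
$[a,b]$ & $aba^{-1}b^{-1}$\\
$[H,{}_jK]$ & $[\dots[[H,K],K],\dots,K]$, with $j$ copies of $K$\\
$\gamma_iG$, $G'$ & $\gamma_iG=[G,{}_{i-1}G]$, \ $G'=\gamma_2G$\\
$V$ & $\Gamma/\Gamma'=\Z^n$\\
$S$, $\PGL(V)$ & $\SL_n(\Z)$, \ $\GL_n(\Z)/\{\pm1\}$\\
$M_\Q$, $M^S$ & $M\otimes\Q$, \ the $S$-invariant elements of $M$\\
\end{tabular}

\chapter*{Introduction}

\section*{General}

The automorphism tower of a group $G$ \emph{stabilizes} if the natural map
$\Aut^jG\to\Aut^{j+1}G$ is an isomorphism for some $j$.
Wielandt~\cite{Wielandt} proved that this happens for finite groups with
trivial center. For polycyclic groups it can fail~\cite{Hulse}, the simplest
example being the infinite dihedral group (see~\cite{JST}). Baumslag asked
whether the tower of a finitely generated torsion-free nilpotent group
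contains only finitely many isomorphism types~\cite[Problem 4.9]{Kourovka}.

The case of free abelian groups goes back to Hua and Reiner~\cite{HR} and
Dyer~\cite{Dyer}, and is not considered here. Dyer and Formanek~\cite{DF}
settled free nilpotent groups of class two, Formanek~\cite{Formanek} found
when $\Aut\Gamma(n,d)$ has nontrivial center, and Tolstykh~\cite{Tolstykh}
treated infinite rank. The closest work is Kassabov's thesis~\cite{Kas}, whose
main theorem states that the tower of $\Gamma(n,d)$ stabilizes for all $n$
and $d$.

Our aim was a simpler proof of that theorem. It cannot be proved at full
strength, because it is false. What we prove is the following.

\begin{main}
Let $\Gamma=\Gamma(n,d)$ with $n,d\ge2$.

a) If $n\nmid d-1$, the automorphism tower of $\Gamma$ stabilizes.

b) If $d-1=kn$ with $k$ odd, the groups $\Aut^j\Gamma$, $j\ge0$, are pairwise
non-isomorphic. In particular the tower does not stabilize.

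c) If $d-1=kn$ with $k$ even, the tower stabilizes provided that $\Aut\Gamma$
has finite abelianization. This condition holds if $k\le n-2$.
\end{main}

Part b) gives a negative answer to Baumslag's question. We do not decide the
case of even $k\ge n-1$. For $n\ge3$ the hypothesis of c) would follow
from~\cite[Conjecture 1.5.2]{Kas}. Unlike~\cite{Kas}, we give no bound on the
height of the tower.

The method of~\cite{Kas} is to describe every group in the tower, using
generators of derivation algebras, derivation towers and rigidity of lattices,
with a separate discussion of rank two. We describe none of these groups.
Instead we find one subgroup $P$ which is normal in all of them. In cases a)
and c) the tower is then a chain of normalizers in $\Aut P$, and a chain
condition for arithmetic groups stops it. In case b) the group $P$ has a
characteristic infinite cyclic subgroup, and each step of the tower extracts
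a further square root of its generator.

Trapping a tower inside the automorphism group of a nilpotent residual is a
classical idea, found for Lie algebras in the work of
Chevalley~\cite{Chevalley} and Schenkman~\cite{Schenkman}; see
also~\cite[Section 3.3]{Kas}. Controlling automorphisms of $\Aut\Gamma$
through $\Inn\Gamma$ follows~\cite{DF} and~\cite{Kas}. The square roots are
the same ones that make the tower of the infinite dihedral group infinite.
No result of~\cite{Kas} is used in the proofs.

\section*{Structure of the manuscript}

Chapter 1 contains three lemmas on free Lie rings. Chapter 2 studies
$\Aut\Gamma$ and introduces $P$. A reader who only wants to check that the
tower of $\Gamma(2,3)$ does not stabilize needs just Lemma~\ref{fc} and
Section~\ref{sec:example}. Chapter 3 proves the chain condition. In Chapter 4
we show that $P$ is normal throughout the tower and deduce
Theorems~\ref{stable} and~\ref{unstable}, which together give the theorem
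above.

\chapter{Free Lie Rings}

Here we collect what is needed about invariants of $S$ in the free Lie ring
and in its derivations.

\section{Invariant derivations}

Let $L=\bigoplus_{i\ge1}L_i$ be the free Lie ring on $V=L_1$, viewed inside
the tensor algebra. Its derivations of degree $i$ form the group
$D_i=\Hom(V,L_{i+1})$. We write $f\partial_r$ for the derivation which sends
$x_r$ to $f$ and the other generators to $0$. Its multidegree is that of $f$
minus that of $x_r$. The centralizer of $x_r$ in $L$ is $\Z x_r$, so
$\ad:L_i\to D_i$ is injective. Also $[\delta,\ad f]=\ad\delta(f)$. Long
brackets are left-normed.

A subgroup of finite index in $S$ is Zariski dense in $\SL_n$. It therefore
has the same invariant vectors and subspaces in $(L_i)_\Q$ and $(D_i)_\Q$ as
$\SL_n(\Q)$, and these modules are completely reducible.

\begin{reme}\label{weights}
A scalar matrix $\lambda$ acts on $L_i\otimes\C$ and $D_i\otimes\C$ as
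$\lambda^i$. Hence nonzero $S$-invariant vectors or functionals can exist only
if $i=kn$. An invariant vector then has multidegree $(k,\dots,k)$, and
$\GL(V)$ acts on it by $\det^k$. An invariant functional vanishes on all other
multidegrees.
\end{reme}

\begin{lm}\label{rank}
If $d$ is even, then $\rank D_{d-1}^S<\rank L_{d-1}$.
\end{lm}
\begin{proof}
We have $D_1^S=0$, so let $d\ge4$. The rank $m$ of $D_{d-1}^S$ is the
multiplicity of $V_\Q$ in the $\SL_n(\Q)$-module $(L_d)_\Q$. The matrix
$\mathrm{diag}(2,\frac12,1,\dots,1)$ multiplies $(\ad x_1)^{d-1}x_2$ by
$2^{d-2}$, which is not one of its eigenvalues on $V_\Q$. So $nm<\rank L_d$.
Since $L_d=[V,L_{d-1}]$, we also have $\rank L_d\le n\rank L_{d-1}$.
\end{proof}

We use the following theorem~\cite{Klyachko}; see
also~\cite[Chapter 8]{Reutenauer}.

\begin{thq}[Klyachko]
Let $\lambda$ be a partition of $r$ with at most $n$ parts. The multiplicity
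in $(L_r)_\Q$ of the simple $\GL_n$-module of type $\lambda$ equals the
multiplicity of $e^{2\pi\sqrt{-1}/r}$ as an eigenvalue of an $r$-cycle on the
Specht module of type $\lambda$. It is positive unless $\lambda$ is $[r]$ with
$r>1$, $[1^r]$ with $r>2$, $[2^2]$ or $[2^3]$.
\end{thq}

\begin{lm}\label{invariants}
a) Let $k$ be odd. If $k\ge3$ or $n=2$, then $L_{kn}^S\ne0$.

b) If $n\ge3$, then $\rank D_n^S\le1$, and some $S$-invariant functional on
$D_n$ is nonzero on $[D_1,D_{n-1}]$.
\end{lm}
\begin{proof}
a) Apply Klyachko's theorem to $[k^n]$.

b) The rank is the multiplicity of $[2,1^{n-1}]$ in $(L_{n+1})_\Q$. The
corresponding Specht module is the standard module twisted by the sign, and an
$(n+1)$-cycle has distinct eigenvalues on it. So the rank is at most $1$.

Define $\tau:D_n\subset V^*\otimes V^{\otimes(n+1)}\to\Lambda^nV$ by
contracting $V^*$ with the first factor $V$ and taking the exterior product of
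the others. It is $S$-invariant. With $h=[x_1,[x_2,x_3],x_4,\dots,x_n]$ we
have
$$
\big[\,[x_2,x_3]\partial_2,\ [x_1,[x_1,x_2,x_4,\dots,x_n]]\partial_1\big]
=(x_1h-hx_1)\partial_1 .
$$
The image of $h$ in the exterior algebra is zero, because the image of
$[x_2,x_3]$ is central there. The terms of $h$ which begin with $x_1$ add up to
$x_1[x_2,x_3]x_4\cdots x_n$. So the value of $\tau$ on this bracket is
$-2\,x_2\wedge\dots\wedge x_n\wedge x_1\ne0$.
\end{proof}

\section{Invariant functionals of small degree}

The next lemma is needed only for the last sentence of part c) of the theorem.
It also follows from~\cite[Theorem 1.4.11]{Kas}; we prove it directly.

\begin{lm}\label{functional}
Let $1\le i<n(n-1)$. If a $\GL(V)$-invariant homomorphism $\tau:D_i\to\Q$
vanishes on $[D_a,D_{i-a}]$ for $0<a<i$, then $\tau=0$.
\end{lm}
\begin{proof}
By Remark~\ref{weights} we may assume that $i=kn$ with $1\le k\le n-2$. Put
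$s=k+1$ and $x=x_n$. By the same remark and invariance under permutations, it
suffices to show that $\tau(f\partial_n)=0$ when $f$ has degree $s$ in $x$.

Let $\mathfrak l$ be $L_\Q$ modulo the terms of degree greater than $i+1$, and
let $\mathfrak d=(D_1\oplus\dots\oplus D_i)_\Q$, so that
$\Aut\mathfrak l=\exp(\mathfrak d)\rtimes\GL_n(\Q)$. Extend $\tau$ to
$\mathfrak d$ by zero in degrees below $i$. Then $\tau$ kills
$[\mathfrak d,\mathfrak d]$. So it is invariant under every automorphism of
$\mathfrak l$ whose linear part has determinant $\pm1$.

Let $\mathfrak y\subset\mathfrak l$ be generated by $x_1,\dots,x_{n-1}$. The
elements of degree $s$ in $x$ are spanned by the brackets
$[u_1x,\dots,u_sx]$, where each $u_r$ lies in the unital associative algebra
generated by $\ad\mathfrak y$. This algebra is the span of the group
$\exp(\ad\mathfrak y)$. So we may take
$$
f=[e^{\ad a_1}x,\dots,e^{\ad a_s}x],\qquad a_r\in\mathfrak y .
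$$
Now $\tau(f\partial_n)$ is a polynomial in the $a_r$, and $2\le s\le n-1$.
Thus we may assume that $a_1,\dots,a_s$ have independent linear parts, and
extend them to free generators $a_1,\dots,a_{n-1}$ of $\mathfrak y$. Consider
the automorphism of $\mathfrak l$ which exchanges $a_1$ and $a_2$ and fixes
$x,a_3,\dots,a_{n-1}$. Its linear part has determinant $-1$, it preserves
$\mathfrak y$, and it sends $f$ to $-f$. So it conjugates $f\partial_n$ to
$-f\partial_n$, and $\tau(f\partial_n)=0$.
\end{proof}

\chapter{The Automorphism Group}

We first find the finite conjugacy classes of $\Aut\Gamma$. This already
yields a counterexample, Theorem~\ref{example}. We then construct the
subgroup $P$.

\section{Finite conjugacy classes}

Put $A=\Aut\Gamma$ and $I=\Inn\Gamma\simeq\Gamma/\gamma_d\Gamma$. Let
$\rho:A\to\GL(V)$ be the natural surjection, and let $A_i$ be the kernel of
the action of $A$ on $\Gamma/\gamma_{i+1}\Gamma$. Thus $A_1=\ker\rho$,
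$A_{d-1}=\Cen_A(I)$ and $A_d=1$.

We recall some standard facts~\cite{Andreadakis,MKS}. We have
$\gamma_i\Gamma/\gamma_{i+1}\Gamma=L_i$ for $i\le d$, and
$[A_i,A_j]\le A_{i+j}$. For $1\le i<d$, assigning to $a\in A_i$ the map
$x\mapsto a(x)x^{-1}$ identifies $A_i/A_{i+1}$ with $D_i$. Under these
identifications $A$ acts through $\rho$, commutators become brackets, and
conjugation by an element of $\gamma_i\Gamma$ with class $f\in L_i$ becomes
$\ad f$. In particular $A_1$ is a finitely generated torsion-free nilpotent
group, and $A$ is finitely generated.

The next lemma is a variant of the computation of the center
in~\cite{Formanek}.

\begin{lm}\label{fc}
The group $\Delta=\FC(A)$ equals $D_{d-1}^S$. It is trivial if $n\nmid d-1$.
If $d-1=kn$, then $A$ acts on it by $\det^k$. Hence the center $C$ of $A$
equals $\Delta$ if $2n\mid d-1$, and is trivial otherwise.
\end{lm}
\begin{proof}
An element $a\in\FC(A)$ commutes with a nonzero power of each element of $I$.
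Roots are unique in the torsion-free nilpotent group $I$, so
$a\in\Cen_A(I)=D_{d-1}$. It is fixed by a subgroup of finite index in $S$,
hence by $S$. The reverse inclusion is clear, and the rest follows from
Remark~\ref{weights}.
\end{proof}

\begin{lm}\label{finiteab}
If $d\le n(n-1)$, then $A$ has finite abelianization.
\end{lm}
\begin{proof}
Suppose that $\chi:A\to\Z$ is a nonzero homomorphism. Since $\GL(V)$ has
finite abelianization, $\chi(A_1)\ne0$. Take the largest $i$ with
$\chi(A_i)\ne0$. The functional induced by $\chi$ on $D_i$ contradicts
Lemma~\ref{functional}.
\end{proof}

\section{Two generators and class three}\label{sec:example}

If $G$ has trivial center, we identify it with $\Inn G$. Then
$\Cen_{\Aut G}(G)=1$, so $\Aut G$ has trivial center too.

\begin{df}
Let $G$ have trivial center and let $\la w\ra$ be an infinite cyclic normal
subgroup. Then $H=\Cen_G(w)$ has index $2$, and the elements outside $H$
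invert $w$. Put
$$
\sigma_w(g)=g\quad(g\in H),\qquad\sigma_w(g)=wg\quad(g\notin H).
$$
\end{df}

Since $wg\cdot wg'=gg'$ for $g,g'\notin H$, the map $\sigma_w$ is an
automorphism. Since $w^2g=wgw^{-1}$ for $g\notin H$, its square is conjugation
by $w$. Thus in $\Aut G$ we have
\begin{equation}\label{root}
\sigma_w^2=w,\qquad\sigma_{w^{-1}}=\sigma_w^{-1},\qquad
\beta\sigma_w\beta^{-1}=\sigma_{\beta(w)}\quad(\beta\in\Aut G).
\end{equation}
In particular, if $\la w\ra$ is characteristic in $G$, then $\la\sigma_w\ra$
is normal in $\Aut G$.

\begin{lm}\label{persist}
Suppose that $G$ has trivial center and $\FC(G)=\la w\ra$ is infinite cyclic.
Then $\FC(\Aut G)=\la\sigma_w\ra$, and $\sigma_w$ is not inner.
\end{lm}
\begin{proof}
By~\eqref{root}, $\sigma_w\in\FC(\Aut G)$. Since
$G\cap\FC(\Aut G)\le\la w\ra$ and $\sigma_w^2=w$, it is not inner.

Let $\beta\in\FC(\Aut G)$. For $g\in G$ the element
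$c(g)=\beta(g)g^{-1}=[\beta,g]$ lies in $G\cap\FC(\Aut G)\le\la w\ra$, and
$c(gh)=c(g)\,g\,c(h)\,g^{-1}$. So $c$ restricts to a homomorphism
$H\to\la w\ra$. This homomorphism vanishes on the finite index subgroup
$\Cen_H(\beta)$, hence on $H$. Then $c$ takes a constant value $w^j$ on the
other coset of $H$, and $\beta=\sigma_w^j$.
\end{proof}

\begin{thq}\label{example}
The automorphism tower of $\Gamma(2,3)$ does not stabilize.
\end{thq}
\begin{proof}
For $n=2$ the group $L_3$ has basis $[[x_1,x_2],x_1]$, $[[x_1,x_2],x_2]$, so
$L_3\simeq V\otimes\det$. Hence $\FC(A)=\Hom(V,L_3)^S$ is infinite cyclic,
generated by the conjugation $z$ by $[x_1,x_2]$. The automorphism exchanging
$x_1$ and $x_2$ inverts $z$, so $A$ has trivial center. By
Lemma~\ref{persist} and induction, every $\Aut^j\Gamma$ with $j\ge1$ has
trivial center, an infinite cyclic subgroup $\FC(\Aut^j\Gamma)$, and a
non-inner automorphism.
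\end{proof}

\begin{reme}
This contradicts~\cite[Theorem 4.4.6]{Kas}. The gap is in the proof of
Theorem~4.4.2 there. After embedding $A$ as a lattice in a Lie group $G^1$,
that proof looks only for \emph{outer} automorphisms of $G^1$ which preserve
$A$. But $\sigma_z$ is conjugation by $z^{1/2}\in G^1$. It is inner for the
Lie group and outer for the lattice.
\end{reme}

\section{A distinguished subgroup}

Let $B=A/C=\Inn A$, and let $B_i$ and $J$ be the images of $A_i$ and $I$ in
$B$. We have $C\le A_2$, so $\rho$ is defined on $B$ and $B_1/B_2=D_1$. The
group $B_1$ is torsion-free, because $D_{d-1}/C$ is. Let $B^+=\rho^{-1}(S)$.
Let $t\in B^+$ be the image of the automorphism $x_1\mapsto x_1x_2$ which
fixes the other generators.

The group $S$ is the normal closure in $S$ of $\rho(t)$. So $S/S'$ is cyclic,
generated by $\rho(t)$, and therefore $[S',S]=S'$. The index of $S'$ in $S$ is
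$12$ for $n=2$ and $1$ for $n\ge3$. The group $T=\la B_1,t\ra$ is nilpotent,
because $t$ acts unipotently on every $D_i$.

\begin{df}
Let $c$ be the nilpotency class of $T$. Put
$$
P=\gamma_{c+1}B^+,\quad U=P\cap B_1,\quad U_2=P\cap B_2,\quad
X=JU_2,\quad W=\gamma_{d-1}X.
$$
\end{df}

Thus $P$ is normal in $B$, the quotient $B/P$ is solvable, and $\rho(P)=S'$.
In particular $P$ is finitely generated.

\begin{lm}\label{basic}
a) Every normal subgroup $Q$ of $B^+$ with $\rho(Q)\ge S'$ contains $P$.

b) $J\le U$, and $U/U_2$ has finite index in $D_1$.

c) $U$ is the largest nilpotent normal subgroup of $P$, and $A_1$ is that
of $A$.

d) $\Cen_B(P)=\Delta/C$.
\end{lm}
\begin{proof}
a) We have $B^+=QT$, so $B^+/Q$ is nilpotent of class at most $c$.

b) The vectors $gv-v$, with $g\in S$ and $v\in V$, generate $V$. So
$[J,B^+]=J$, and $J\le P$. Also $U\ge[B_1,{}_cB^+]$. The image of the latter
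group in $D_1$ has finite index, since $(D_1)_\Q$ has no trivial summand.

c) If $M$ is nilpotent and normal in $P$, then $MU$ is nilpotent by Fitting's
theorem. So $\rho(M)$ acts unipotently on $X/U_2=\ad V$. A unipotent normal
subgroup of the irreducible group $S'$ is trivial, so $M\le U$. The proof for
$A$ is the same.

d) Clearly $\Delta/C$ centralizes $P$. Conversely, let the image of $a\in A$
centralize $P$. Then $g\mapsto[a,g]$ is a homomorphism from the preimage of
$P$ to the torsion-free group $C$. On $I$ it gives an $S'$-invariant
homomorphism $V\to C$, which must vanish. So $a\in D_{d-1}$, and $S'$ fixes
$a$ modulo $C\le D_{d-1}^S$. By complete reducibility, $a\in D_{d-1}^S$.
\end{proof}

\begin{lm}\label{action}
The subgroups $U_2$, $X$ and $W$ are characteristic in $P$. The action on
$X/U_2\simeq V$ defines a homomorphism $\rho:\Aut P\to\GL(V)$, which agrees
with the original $\rho$ on conjugations by elements of $B$. Moreover:

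a) $\rho(\beta(g))=\rho(\beta)\rho(g)\rho(\beta)^{-1}$ for $\beta\in\Aut P$
and $g\in P$;

b) $W$ is a nontrivial quotient of $L_{d-1}$, on which $\Aut P$ acts through
$\rho$. If $C=1$, then $W=\ad L_{d-1}\simeq L_{d-1}$.
\end{lm}
\begin{proof}
The subgroup $U$ is characteristic by Lemma~\ref{basic}\,c). We claim that
$U_2$ is the $(d-2)$-th term of its upper central series. This is trivial for
$d=2$, so let $d\ge3$. Clearly $[U_2,{}_{d-2}U]=1$. Let $u\in U$ have image
$\delta\ne0$ in $D_1$, and choose $v\in V$ with $f=\delta(v)\ne0$. Taking
$d-2$ successive commutators of $u$ with elements of $J$, we obtain the image
in $B$ of
$$
\pm\ad\big((\ad x_1)^{d-3}f\big)\in D_{d-1}.
$$
This derivation is nonzero and has degree at most $1$ in $x_2$. Nonzero
elements of $C$ have multidegree $(k,\dots,k)$ with $k\ge2$. So its image in
$B$ is nontrivial, which proves the claim. It also shows that $\ad L_{d-1}$
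has nontrivial image in $B$.

By Pieri's rule, $(U/U_2)_\Q=(V^*\otimes\Lambda^2V)_\Q=\ad V_\Q\oplus Y$. Here
$Y=0$ for $n=2$, and $Y$ is a simple $S'$-module of dimension
$n\binom n2-n>n$ for $n\ge3$. So $\ad V_\Q$ is the only $P$-invariant subspace
of dimension $n$, and $\Aut P$ preserves it. Since $\ad V_\Q\cap D_1=\ad V$,
the subgroup $X$ is characteristic. Hence so is $W$, and $\rho$ is defined.

Part a) holds because $\beta$ conjugates the inner automorphism given by $g$
to the one given by $\beta(g)$. Finally, a commutator of $d-1$ elements of $X$
depends only on their classes $v_1,\dots,v_{d-1}\in V$, and is the image of
$\ad[v_1,\dots,v_{d-1}]$. This gives b).
\end{proof}

\chapter{Towers of Normalizers}

The result of this chapter is Theorem~\ref{normalizers}, a general condition
under which a chain of successive normalizers is finite.

\section{Arithmetic groups}

A subgroup of $\mathbf G(\Q)$, for a linear algebraic $\Q$-group $\mathbf G$,
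is \emph{arithmetic} if it is commensurable with $\mathbf G(\Z)$. We use the
following standard facts; see~\cite{Borel} or~\cite[Chapter 4]{PR}. An
arithmetic group is finitely generated and preserves a lattice in every
rational representation. Its intersection with a $\Q$-subgroup is arithmetic
in that subgroup, and its image under a surjective $\Q$-morphism is
arithmetic. A semidirect product of arithmetic groups is arithmetic in the
semidirect product of the algebraic groups.

\begin{df}
Let $\Omega_0$ be arithmetic in $\mathbf G$. For $E\le\Omega_0$ let $E^\#$ be
the intersection of $\Omega_0$ with the Zariski closure of $E$. We call $E$
\emph{almost closed} if $[E^\#:E]<\infty$, that is, if $E$ is arithmetic in
its Zariski closure.
\end{df}

This property depends only on the commensurability class of $E$.

\begin{lm}\label{acc}
Every ascending chain $E_1\le E_2\le\cdots$ of almost closed subgroups of
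$\Omega_0$ is eventually constant.
\end{lm}
\begin{proof}
We may assume that $\Omega_0\le\GL_m(\Z)$. Let $F_j$ consist of the elements
of $E_j$ congruent to $1$ modulo $3$. The indices $[E_j:F_j]$ are bounded, so
it suffices to treat the $F_j$.

For $g\in F_j$ and a polynomial $p$ with rational coefficients, the function
$s\mapsto p(\exp(s\log g))$ is a power series convergent on the $3$-adic
integers. If it has infinitely many zeros, it vanishes identically. Hence $g$
lies in the Zariski closure of $\la g^e\ra$ for every $e\ge1$, and so the
closure of $F_j$ is connected. By dimension these closures are eventually
constant. From then on the $F_j$ are increasing subgroups of finite index in
one group $F_j^\#$.
\end{proof}

\section{Automorphisms trivial modulo a nilpotent subgroup}

Let $G$ be finitely generated, and let $N$ be a characteristic subgroup which
is finitely generated, torsion-free and nilpotent. Denote by $\Aut(G,N)$ the
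kernel of $\Aut G\to\Aut(G/N)$. Let $\mathbf N$ be the Malcev completion of
$N$, a unipotent $\Q$-group. Then $N$ is arithmetic in $\mathbf N$, and
$\Aut N$ is arithmetic in $\Aut\mathbf N$; see~\cite{AB}
and~\cite[Chapter 6]{Segal}.

Let $G_\C=\mathbf N(\C)G$ be the extension of $G/N$ obtained by enlarging $N$
to $\mathbf N(\C)$. Let $\mathbf A(G,N)$ be the group of automorphisms $\beta$
of $G_\C$ which restrict to an algebraic automorphism of $\mathbf N(\C)$ and
induce the identity on $G/N$. Put $v_\beta(g)=g\beta(g)^{-1}$.

\begin{lm}\label{algebraic}
$\mathbf A(G,N)$ is a linear algebraic $\Q$-group in which $\Aut(G,N)$ is
arithmetic. The maps $\beta\mapsto\beta|_{\mathbf N}$ and
$\beta\mapsto v_\beta(g)$, for $g\in G$, are $\Q$-morphisms, and finitely many
of them give a closed embedding. Conjugation by any element of $\Aut G$ is an
algebraic automorphism of $\mathbf A(G,N)$.
\end{lm}
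\begin{proof}
Let $g_1,\dots,g_s$ generate $G$. Since
$v_{\beta\beta'}(g)=v_\beta(g)\,\beta(v_{\beta'}(g))$, the map
$$
\beta\mapsto\big(v_\beta(g_1),\dots,v_\beta(g_s);\ \beta|_{\mathbf N}\big)
$$
embeds $\mathbf A(G,N)$ in $\mathbf N^s\rtimes\Aut\mathbf N$.

The group $G_\C$ is generated by $\mathbf N(\C)$ and the $g_i$. Its defining
relations prescribe the action of each $g_i$ on $\mathbf N(\C)$, and the value
of each word in the $g_i$ which lies in $N$. A point $(v_1,\dots,v_s;\phi)$ is
in the image of our embedding exactly when $\phi$ and the substitution
$g_i\mapsto v_i^{-1}g_i$ respect these relations. These are polynomial
conditions over $\Q$. The image meets the arithmetic group $N^s\rtimes\Aut N$
in $\Aut(G,N)$.

Writing $g$ as a word in the $g_i$ shows that $\beta\mapsto v_\beta(g)$ is a
$\Q$-morphism. The last assertion follows from
$v_{\omega\beta\omega^{-1}}(g)=\omega(v_\beta(\omega^{-1}g))$.
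\end{proof}

\begin{thq}\label{normalizers}
Put $\Omega=\Aut G$ and $\Omega_0=\Aut(G,N)$, and suppose that
$\Omega/\Omega_0$ is finitely generated. Let $H_1\le\Omega$ be such that
$H_1\Omega_0=\Omega$ and $H_1\cap\Omega_0$ is almost closed. Then the chain of
normalizers $H_{j+1}=N_\Omega(H_j)$ is eventually constant.
\end{thq}
\begin{proof}
All the $H_j$ map onto $\Omega/\Omega_0$. By Lemma~\ref{acc} it is enough to
show that every $E_j=H_j\cap\Omega_0$ is almost closed.

Suppose that $E_j$ is. The group $H_{j+1}$ normalizes $E_j$, and hence
$E_j^\#$ by Lemma~\ref{algebraic}. So $K=H_jE_j^\#$ is a group normalized by
$H_{j+1}$. It contains $H_j$ with finite index, and $K\cap\Omega_0=E_j^\#$ is
arithmetic. Thus $K$ is finitely generated, and has only finitely many
subgroups of index $[K:H_j]$. It follows that $H_{j+1}$ has finite index in
$N_\Omega(K)$. So $E_{j+1}$ has finite index in
$$
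N_\Omega(K)\cap\Omega_0=
\{g\in\Omega_0\mid[g,h],\,[g^{-1},h]\in E_j^\#\text{ for all }h\in K\}.
$$
By Lemma~\ref{algebraic} this subgroup is Zariski closed in $\Omega_0$.
\end{proof}

\chapter{The Automorphism Tower}

In this chapter we assume that $\Hom(A,C)=0$. This holds if $2n\nmid d-1$,
since then $C=1$, and it holds if $A$ has finite abelianization. The key step
is Theorem~\ref{invariance}, from which both stabilization and its failure are
deduced.

\section{Invariance of $P$}

Put $G_1=B=\Inn A$, and $G_j=\Aut^j\Gamma$ for $j\ge2$. An automorphism of $A$
which centralizes $\Inn A$ has the form $a\mapsto\chi(a)a$ with
$\chi\in\Hom(A,C)$, so it is trivial. We therefore have a chain
$$
B=G_1\trianglelefteq G_2\trianglelefteq G_3\trianglelefteq\cdots
$$
in which each group has trivial centralizer in the next. In particular all of
them have trivial center.

\begin{lm}\label{descent}
We have $[G_j,{}_{j-1}B]\le B$. Every nontrivial normal subgroup of $G_j$
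meets $B$ nontrivially.
\end{lm}
\begin{proof}
For $j\ge2$ we have $[G_j,B]\le G_{j-1}$. A normal subgroup of $G_j$ which
meets $G_{j-1}$ trivially centralizes it, and so is trivial. Now use
induction.
\end{proof}

\begin{thq}\label{invariance}
The subgroup $P$ is normal in every $G_j$, and every isomorphism
$\alpha:G_i\to G_j$ maps $P$ onto $P$.
\end{thq}
\begin{proof}
It suffices to prove the second statement assuming that $P$ is normal in $G_i$
and $G_j$. Indeed, the case $i=j$ then shows that $P$ is characteristic in
$G_j$, hence normal in $G_{j+1}$, and induction applies.

By Lemma~\ref{action}, conjugation on $P$ extends $\rho$ to $G_i$ and $G_j$.
Let $\bar\rho$ be the resulting maps onto $\PGL(V)$, with kernels $K_i$ and
$K_j$. The group $\PGL(V)$ is Zariski dense in the simple group $\PGL_n(\C)$.
Hence so is each of its nontrivial subnormal subgroups.

\emph{Step 1: $\bar\rho\alpha(P)\ne1$.}
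Otherwise $\bar\rho\alpha(B)$ is solvable and subnormal, hence trivial. By
Lemma~\ref{action}\,b), each element of $\alpha(B)$ then acts on $W$ as
$(\pm1)^{d-1}$. So each element of $B$ acts in this way on the nontrivial
normal subgroup $M=\alpha^{-1}(W)$ of $G_i$. Since $M\cap B\ne1$ and $B$ has
trivial center, some element of $B$ acts as $-1$. Thus $d$ is even, so $C=1$,
$B=A$ and $M\simeq L_{d-1}$. By Lemma~\ref{descent} the subgroup
$M^{2^{i-1}}=[M,{}_{i-1}B]$ lies in $A$. Its elements have at most two
conjugates in $A$, so it lies in $\Delta$. This contradicts Lemma~\ref{rank}.

\emph{Step 2: $\alpha(K_i)=K_j$.}
We have $[K_i,P]\le P\cap\ker\rho=U$. So the normal subgroups
$\bar\rho\alpha(K_i)$ and $\bar\rho\alpha(P)$ of $\PGL(V)$ have nilpotent
commutator, and they cannot both be Zariski dense. By Step 1 the first is
trivial, that is, $\alpha(K_i)\le K_j$. The same applies to $\alpha^{-1}$.
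Hence $\bar\rho\alpha=\bar\alpha\bar\rho$ for an automorphism $\bar\alpha$ of
$\PGL(V)$.

\emph{Step 3: $\bar\alpha$ preserves the image $\bar S$ of $S$.}
The group $R=[X,\alpha(P)]$ is normal in $G_j$ and lies in $X\cap\alpha(P)$.
It is nilpotent, so $R\le\alpha(U)$ by Lemma~\ref{basic}\,c). Its image in
$X/U_2=V$ is $\GL(V)$-invariant, and it is nonzero by Step 1, so it has finite
index. Since $\la R,\alpha(t)\ra\le\alpha(T)$ is nilpotent, the matrix
$\rho\alpha(t)$ is unipotent, and so it lies in $S$. As $\bar S$ is the normal
closure of $\bar\rho(t)$, we get $\bar\alpha(\bar S)\le\bar S$. Equality
follows by symmetry.

\emph{Step 4: $\alpha(P)=P$.}
By Step 3, $\bar\rho\alpha(P)=\bar\alpha(\bar S')=\bar S'$. So $\rho\alpha(P)$
and $S'$ agree modulo $\pm1$. The normal subgroup $Q=\alpha(P)\cap B^+$ of
$B^+$ contains $[\alpha(P),{}_jB^+]$, by Lemma~\ref{descent}. Therefore
$\rho(Q)\ge[S',{}_jS]=S'$, and Lemma~\ref{basic}\,a) gives $P\le\alpha(P)$.
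By symmetry $P\le\alpha^{-1}(P)$.
\end{proof}

\section{Towers which stabilize}

\begin{thq}\label{stable}
The automorphism tower of $\Gamma(n,d)$ stabilizes if $n\nmid d-1$. It also
stabilizes if $d-1=kn$ with $k$ even and $A$ has finite abelianization, in
particular if $k$ is even and $k\le n-2$.
\end{thq}
\begin{proof}
The last case is contained in the previous one by Lemma~\ref{finiteab}. In all
cases $\Delta=C$, so $\Cen_B(P)=1$ by Lemma~\ref{basic}\,d). By
Theorem~\ref{invariance} the subgroup $\Cen_{G_j}(P)$ is normal in $G_j$, so
it is trivial by Lemma~\ref{descent}. Thus conjugation embeds the whole chain
$(G_j)$ in $\Omega=\Aut P$.

Since $P$ has trivial center, $\Cen_\Omega(P)=1$. So $N_\Omega(G_j)$ acts
faithfully on $G_j$. For $j\ge2$ it contains $G_{j+1}=\Aut G_j$, and therefore
$$
G_{j+1}=N_\Omega(G_j)\qquad(j\ge2).
$$

We apply Theorem~\ref{normalizers} with $\Omega_0=\Aut(P,U)$ and $H_1=G_2$.
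By Lemma~\ref{action}\,a), $\Omega_0$ contains the kernel of
$\rho:\Omega\to\GL(V)$. Hence $B\Omega_0=\Omega$, and $\Omega/\Omega_0$ is
finitely generated. It remains to check that $G_2\cap\Omega_0$ is almost
closed.

An element of $G_2\cap\Omega_0$ is an automorphism of $A$. It preserves $A_1$,
and induces an automorphism of $\GL(V)$ which is the identity on $S'$. The
centralizer of $S'$ is $\{\pm1\}$, so this automorphism has the form
$g\mapsto\epsilon(g)g$, with $\epsilon$ in the finite set
$\Hom(\GL(V),\{\pm1\})$. Thus $\Aut(A,A_1)$ has finite index in
$G_2\cap\Omega_0$.

Let $\tilde P$ and $\tilde U$ be the preimages of $P$ and $U$ in $A$. Every
$\beta\in\Aut(A,A_1)$ preserves the Malcev completions $\mathbf C$ and
$\tilde{\mathbf U}$ of $C$ and $\tilde U$, and satisfies
$v_\beta(g)\in\tilde{\mathbf U}$ for $g\in\tilde P$. These conditions are
closed, so they hold on the Zariski closure of $\Aut(A,A_1)$ in
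$\mathbf A(A,A_1)$. Restriction and reduction modulo $\mathbf C$ then define a
homomorphism from this closure to $\mathbf A(P,U)$. It is a $\Q$-morphism by
Lemma~\ref{algebraic}. So the image of the arithmetic group $\Aut(A,A_1)$ is
almost closed in $\Omega_0$, as required.
\end{proof}

\section{Towers which do not stabilize}

Now let $d-1=kn$ with $k$ odd. Then $C=1$ and $B=A$, so $G_j=\Aut^j\Gamma$ for
all $j\ge1$.

\begin{lm}\label{cyclic}
There is an element $z\ne1$ of $P\cap\Delta$ such that $\la z\ra$ is
characteristic in $P$.
\end{lm}
\begin{proof}
If $k\ge3$ or $n=2$, Lemma~\ref{invariants}\,a) gives a nonzero
$f\in L_{d-1}^S$. Take $z=\ad f\in W$. By Lemma~\ref{action}\,b) and
Remark~\ref{weights}, every automorphism of $P$ sends $z$ to $z^{\pm1}$.

Let $k=1$ and $n\ge3$. Since $U/U_2$ has finite index in $D_1$, the subgroup
$P\cap A_n\ge[U,A_{n-1}]$ of $D_n$ contains a nonzero multiple of
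$[D_1,D_{n-1}]$. By Lemma~\ref{invariants}\,b) it carries a nonzero
$S$-invariant functional. By complete reducibility it contains a nonzero
$S$-invariant vector. So $\Cen(P)=P\cap\Delta$ is nontrivial. It is cyclic
because $\rank\Delta\le1$, and we let $z$ be a generator.
\end{proof}

\begin{thq}\label{unstable}
If $d-1$ is an odd multiple of $n$, then the groups $\Aut^j\Gamma(n,d)$,
$j\ge0$, are pairwise non-isomorphic.
\end{thq}
\begin{proof}
Only $\Gamma$ has nontrivial center, so we may take $j\ge1$. Call $w\in G_j$ a
\emph{root of level} $r\ge0$ if $w^{2^r}=z$ and $\la w\ra$ is normal in $G_j$.
Let $r_j$ be the supremum of the levels of roots in $G_j$. By
Theorem~\ref{invariance} and Lemma~\ref{cyclic}, $z$ is a root of level $0$,
and every isomorphism $G_i\to G_j$ sends $z$ to $z^{\pm1}$. So $G_i\simeq G_j$
implies $r_i=r_j$. We show that the $r_j$ are finite and strictly increasing.
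Note that each element of $G_j$ acts on a root by the same sign as on $z$.

Let $w\in G_j$ be a root of level $r\ge j-1$. An element $a\in A$ of
determinant $-1$ inverts $z$, so $[w,a]=w^2$. By Lemma~\ref{descent},
$w^{2^{j-1}}$ lies in $A$, and hence in $\Delta$. Thus $z$ is divisible by
$2^{r-j+1}$ in the finitely generated free abelian group $\Delta$. This bounds
$r$, so $r_j$ is finite.

Let $w$ and $w'$ be roots of level $r_j$ in $G_j$. Both centralize $z$, so they
commute, and $w^{-1}w'$ generates a finite normal subgroup of $G_j$. The
intersection of this subgroup with $A$ lies in the torsion-free group
$\Delta$. By Lemma~\ref{descent} we get $w=w'$. It follows that $\la w\ra$ is
characteristic in $G_j$. By~\eqref{root}, $\sigma_w$ is a root of level
$r_j+1$ in $G_{j+1}$. Hence $r_{j+1}>r_j$.
\end{proof}

\end{document}
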